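\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of the uniqueness of $p$-energy\\ on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang recently proved that, for any $p\in(1,+\infty)$, the Sierpi\'nski carpet carries only one self-similar $p$-energy up to a constant factor. We give a short proof which works directly from the axioms and uses no harmonic functions.
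\end{abstract}

\section{Introduction}

Brownian motion on the Sierpi\'nski carpet was constructed by Barlow and Bass \cite{BB89}, and in another way by Kusuoka and Zhou \cite{KZ92}. Both constructions pass to subsequences, and it was Barlow, Bass, Kumagai and Teplyaev \cite{BBKT10} who showed that the limit is unique up to a time change by a constant. Their argument has two parts. First, any two normalized invariant Dirichlet forms are comparable, with a universal constant. Second, subtracting a suitable multiple of one form from the other produces another invariant form, and this is compatible with the first part only if the two forms are proportional.

Non-linear energies on the carpet were constructed by Shimizu \cite{Shi24} and Kigami \cite{Kig23} for $p$ above the Ahlfors regular conformal dimension, and by Murugan and Shimizu \cite{MS25} for all $p\in(1,+\infty)$. The last paper also shows that a list of axioms, including a spectral gap, determines the energy up to comparability, and it raises the following question \cite[Conjecture 10.3]{MS25}.

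\medskip
\noindent\textbf{Question}: Are any two self-similar $p$-energies on the carpet proportional?
\medskip

Yang \cite{Yan26} proved that they are, even without the spectral gap axiom. His is the only earlier proof known to us. He first derives the spectral gap, in order to quote the comparability theorem of Murugan and Shimizu. He then shows that the canonical energy has index one, by a non-linear version of Hino's method \cite{Hin13}. This step uses an elliptic Harnack inequality, compactness of harmonic functions, a blowup, weighted capacities in $\R^2$, and a case distinction at the conformal dimension. Finally, a second blowup gives a zero-one law, from which uniqueness follows.

We keep Yang's insight that index one is the right intermediate statement, and shorten each of the three stages.
\begin{enumerate}[label=(\arabic*)]
\item Two arbitrary energies are compared directly, with a universal constant, by the Hahn--Banach theorem and the fact that a horizontal and a vertical crossing of a square meet. No spectral gap is needed.
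\item Index one is proved by an explicit sequence of test functions, simultaneously for all $p$. The geometric input is that a function of finite energy takes only a small set of values on the boundary of a typical square. This comes from the inequality $8<9$.
\item The difference of two $p$-energies need not be convex, which is why the argument of \cite{BBKT10} is set aside in \cite{Yan26}. We observe that index one makes the difference convex. So that argument applies after all, and no zero-one law is needed.
\end{enumerate}
Only textbook analysis and plane topology are used. From \cite{MS25} we take nothing but the existence of the energy named in the statement.

Several ingredients have earlier sources. The notion of index is due to Hino \cite{Hin10}, and its $p$-version to Eriksson-Bique and Murugan \cite{EM25}. For $p=2$, index one on the carpet is due to Hino \cite{Hin13}; see \cite{Hin25,CM26} for extensions, which also proceed by blowup. Testing energy measures against weakly convergent sequences is a method of Bouleau and Hirsch \cite{BH91}, developed in \cite{EM25}. The measure in Lemma \ref{lem_HB} plays the role of the boundary distribution of an optimal flow. Such flows go back to Barlow and Bass \cite{BB90}, and averages against their boundary distributions are used in \cite{AEBS25,Mur26}. Our interpolation and our use of crossings are adapted from \cite[Lemmas 6.5 and 3.10]{Yan26}.

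\section{Statement of main results}

Fix $p\in(1,+\infty)$. We write $A\lesssim B$ if $A\le CB$ with a constant $C$ \emph{depending only on $p$}. The Lebesgue measure of $Z\subseteq\R$ is denoted by $|Z|$.

Divide $[0,1]^2$ into nine equal squares and discard the central one. Let $F_0,\ldots,F_7$ be the homotheties of ratio $\frac13$ onto the other eight, numbered counterclockwise so that $F_0,F_1,F_2$ give the bottom row from left to right. The carpet $K$ is their attractor, $m$ is its uniform self-similar probability measure, and $D_4$ is the symmetry group of the square. The four sides $\ell_L,\ell_R,\ell_B,\ell_T$ of the square are contained in $K$, which is connected and locally path connected.

Let $W_n=\{0,\ldots,7\}^n$. For $w\in W_n$, put $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$, call $K_w=F_w(K)$ a level-$n$ cell, and let
$$\Nb(w):=\{v\in W_n:K_v\cap K_w\neq\emptyset\}.$$
This set has at most nine elements. Let $\Sigma=\{0,\ldots,7\}^{\mathbb N}$ and let $\pi:\Sigma\to K$ be the coding map. We write $[\omega]_n$ for the first $n$ letters of $\omega$, and $\Sigma_w=\{\omega\in\Sigma:[\omega]_n=w\}$. Functions on $K$ and subsets of $K$ are tacitly pulled back to $\Sigma$ by $\pi$.

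The following axioms are those of \cite[Definition 2.1]{Yan26}.

\begin{definition}\label{def_SSE}
A self-similar $p$-energy is a linear subspace $\F\subseteq L^p(K;m)$ together with a functional $\E:\F\to[0,+\infty)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\F$ contains the constants, and $\E$ vanishes exactly on them.
\item $\E^{1/p}$ is a seminorm, and the norm $(\E(\cdot)+\|\cdot\|_{L^p}^p)^{1/p}$ makes $\F$ a uniformly convex Banach space.
\item $\F\cap C(K)$ is dense both in $\F$ and in $C(K)$.
\item If $f\in\F$ and $\psi\in D_4$, then $f\circ\psi\in\F$ and $\E(f\circ\psi)=\E(f)$.
\item If $f\in\F$, then $f\circ F_i\in\F$ for all $i$, and $\E(f)=\rho\sum_{i=0}^7\E(f\circ F_i)$, where $\rho>0$ is a constant. Conversely, if $f\in C(K)$ and $f\circ F_i\in\F$ for all $i$, then $f\in\F$.
\item If $f\in\F$, then $(f\vee0)\wedge1\in\F$ and $\E((f\vee0)\wedge1)\le\E(f)$.
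\end{enumerate}
\end{definition}

By \cite[Theorem 1.1]{MS25}, such an energy exists. We denote the one constructed there by $(\E^{(c)},\F^{(c)})$, and its constant in (e) by $\rho^{(c)}$.

\begin{theorem}[{\cite[Theorem 2.3]{Yan26}}]\label{thm_main}
Every self-similar $p$-energy $(\E,\F)$ satisfies $\rho=\rho^{(c)}$, $\F=\F^{(c)}$, and $\E=c\,\E^{(c)}$ for some constant $c>0$.
\end{theorem}

Since we shall subtract energies, we work in a larger class, in which uniform convexity is replaced by a condition that survives passage to a comparable energy.

\begin{definition}
Let $\C$ be a dense linear subspace of $C(K)$ containing the constants, and let $\E:\C\to[0,+\infty)$. The pair $(\E,\C)$ is admissible if the following hold.
\begin{enumerate}[label=\textup{(A\arabic*)},ref=\textup{(A\arabic*)}]
\item\label{A1} $\E^{1/p}$ is a seminorm which vanishes exactly on the constants.
\item\label{A2} $\C$ and $\E$ are invariant under $D_4$.
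\item\label{A3} $\C=\{f\in C(K):f\circ F_i\in\C\text{ for all }i\}$, and there is $\rho>0$ such that $\E(f)=\rho\sum_{i=0}^7\E(f\circ F_i)$ for all $f\in\C$.
\item\label{A4} If $f\in\C$, then $(f\vee0)\wedge1\in\C$ and $\E((f\vee0)\wedge1)\le\E(f)$.
\item\label{A5} If $f_n\in\C$, $\sup_n\E(f_n)<+\infty$ and $f_n\to f$ uniformly, then $f\in\C$, and there are finite convex combinations $h$ of the $f_n$ with $\E(f-h)$ arbitrarily small.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm_adm}
If $(\E,\C)$ and $(\E',\C')$ are admissible, then $\rho=\rho'$, $\C=\C'$, and $\E'$ is a positive multiple of $\E$.
\end{theorem}

Section \ref{sec_meas} collects the facts we need about energy measures. Section \ref{sec_comp} proves the universal comparison (Theorem \ref{thm_comp}), and Section \ref{sec_index} proves index one (Theorem \ref{thm_index}). Theorems \ref{thm_adm} and \ref{thm_main} are deduced in Section \ref{sec_proof}. Throughout Sections \ref{sec_meas}--\ref{sec_index}, $(\E,\C)$ is an admissible pair.

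\section{Some results on energy measures}\label{sec_meas}

By \ref{A1} and \ref{A4}, the truncations $(f\vee a)\wedge b$ and $f_+$ of any $f\in\C$ lie in $\C$ and have energy at most $\E(f)$. Hence $\C$ is a lattice, and it is closed under composition with continuous piecewise affine functions having finitely many pieces. Applying \ref{A5} to subsequences, we see that if $f_n\in\C$ and $f_n\to f$ uniformly, then
\begin{equation}\label{eq_lsc}
f\in\C\quad\text{and}\quad\E(f)\le\liminf_{n}\E(f_n),\quad\text{provided the lower limit is finite.}
\end{equation}

By \ref{A3}, each $f\in\C$ determines a Borel measure $\nu_f$ on $\Sigma$ through
$$\nu_f(\Sigma_w)=\rho^n\E(f\circ F_w),\qquad w\in W_n.$$
Its total mass is $\E(f)$. Working on $\Sigma$ spares us any discussion of the boundaries of cells. The next lemma is essentially known (see \cite[Section 8]{MS25} and \cite[Lemma 3.7]{Yan26}), but we need it for admissible pairs.

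\begin{lemma}\label{lem_meas}
Let $f,g\in\C$ and let $A\subseteq\Sigma$ be a Borel set.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $h\mapsto\nu_h(A)^{1/p}$ is a seminorm on $\C$.
\item If $f-g$ is constant on $A$, then $\nu_f(A)=\nu_g(A)$.
\item If $V$ is an open subset of $K$ and $f=0$ on its boundary in $K$, then $f1_V\in\C$ and $\E(f1_V)\le\E(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For finite unions of cylinders this is Minkowski's inequality. The monotone class theorem gives the general case.

(b) By (a), it suffices to show that $\nu_h(\{h=0\})=0$ for $h\in\C$. The truncations $(h\vee(-\frac1n))\wedge\frac1n$ have bounded energy and tend to $0$ uniformly. By \ref{A5}, they have a convex combination $\tilde h$ with arbitrarily small energy. Since $\tilde h=h$ near $\{h=0\}$, the two functions agree on all sufficiently small cells meeting this set. Hence $\nu_h(\{h=0\})\le\E(\tilde h)$.

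(c) Let $f_n=f-(f\vee(-\frac1n))\wedge\frac1n$. By (b), $\E(f_n)\le\E(f)$. The function $f_n$ vanishes near the boundary of $V$, and cells are connected. So on each cell of a sufficiently high level, $f_n1_V$ coincides with $f_n$ or with $0$. By \ref{A3}, $f_n1_V\in\C$ and $\E(f_n1_V)\le\E(f)$. Now apply (\ref{eq_lsc}).
\end{proof}

\section{Comparison of energies}\label{sec_comp}

Let
$$\chi:=\inf\{\E(\phi):\phi\in\C,\ \phi\le0\text{ on }\ell_L,\ \phi\ge1\text{ on }\ell_R\},$$
which is finite because $\C$ is dense in $C(K)$. Given a probability measure $\sigma$ on $[0,1]$ and $f\in C(K)$, let $\sigma_L(f)$, $\sigma_R(f)$, $\sigma_B(f)$, $\sigma_T(f)$ be the $\sigma$-integrals of $f(0,\cdot)$, $f(1,\cdot)$, $f(\cdot,0)$, $f(\cdot,1)$, respectively. Put
$$\delta(f):=\max_{S,S'\in\{L,R,B,T\}}|\sigma_S(f)-\sigma_{S'}(f)|,\qquad M_w(f):=\sigma_B(f\circ F_w).$$
Two cells of the same level with a common side give the same average on that side. If they meet only at a corner, then a third cell at that corner shares a side with both, because the removed squares have disjoint closures. Hence
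\begin{equation}\label{eq_nb}
|M_v(f)-M_w(f)|\le\sum_{u\in\Nb(w)}\delta(f\circ F_u)\quad\text{for any }v\in\Nb(w).
\end{equation}

We first bound the energy from above.

\begin{proposition}\label{prop_upper}
We have $\chi>0$ and $8\rho\ge3^p$. For any probability measure $\sigma$ on $[0,1]$ and any $f\in C(K)$,
\begin{equation}\label{eq_upper}
\E(f)\lesssim\chi\liminf_{n\to+\infty}\rho^n\sum_{w\in W_n}\delta(f\circ F_w)^p,
\end{equation}
where finiteness of the right-hand side implies $f\in\C$.
\end{proposition}

\begin{proof}
Let $\phi$ be a competitor for $\chi$. Truncate it and average it with $\phi(x,1-y)$. This does not increase the energy, so we may assume that $0\le\phi\le1$, $\phi=0$ on $\ell_L$, $\phi=1$ on $\ell_R$, and $\phi(t,0)=\phi(t,1)=:\theta(t)$. With $\phi^*(x,y)=\phi(y,x)$, define
$$\phi_{00}=1-(\phi\vee\phi^*),\quad\phi_{10}=(\phi-\phi^*)_+,\quad\phi_{01}=(\phi^*-\phi)_+,\quad\phi_{11}=\phi\wedge\phi^*.$$
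These functions are non-negative, sum to $1$, and have energy $\lesssim\E(\phi)$. Parametrize any side of the square by $t\in[0,1]$ in the increasing direction. On it, the two functions indexed by the initial and the final endpoint equal $1-\theta(t)$ and $\theta(t)$, respectively, and the other two vanish.

For each corner $z$ of a level-$n$ cell, choose $v\in W_n$ with $z\in K_v$ and put $b(z)=M_v(f)$. Define $f_n$ by
$$f_n\circ F_w=\sum_{i,j\in\{0,1\}}b(F_w(i,j))\,\phi_{ij},\qquad w\in W_n.$$
These definitions agree on common sides and corners, so $f_n\in\C$. On $K_w$, the values of $f_n$ are averages of values of $f$ on cells meeting $K_w$. Hence $f_n\to f$ uniformly, at a rate independent of $\phi$. Subtracting the constant $M_w(f)$ on $K_w$ and using (\ref{eq_nb}), we get
\begin{equation}\label{eq_fn}
\E(f_n)\lesssim\E(\phi)\,\rho^n\sum_{w\in W_n}\delta(f\circ F_w)^p.
\end{equation}
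Apply (\ref{eq_lsc}) and take the infimum over $\phi$ to obtain (\ref{eq_upper}).

For $f(x,y)=x$, (\ref{eq_fn}) gives $\E(f_n)\lesssim\E(\phi)(8\rho/3^p)^n$. If $8\rho<3^p$, this tends to $0$. If $\chi=0$, we can make it tend to $0$ by letting $\phi$ depend on $n$. In either case (\ref{eq_lsc}) gives $\E(f)=0$, contradicting \ref{A1}.
\end{proof}

From now on, write $\|f\|:=(\E(f)/\chi)^{1/p}$. By H\"older's inequality and $8\rho\ge3^p$,
\begin{equation}\label{eq_83}
\sum_{w\in W_n}\|f\circ F_w\|\le\frac{8^n}{(8\rho)^{n/p}}\|f\|\le\Big(\frac83\Big)^n\|f\|.
\end{equation}
To bound the energy from below, we choose $\sigma$ suitably.

\begin{lemma}\label{lem_HB}
There is a probability measure $\sigma$ on $[0,1]$ such that, for any $f\in\C$,
$$|\sigma_R(f)-\sigma_L(f)|\le\|f\|,\qquad|\sigma_T(f)-\sigma_B(f)|\le\|f\|.$$
\end{lemma}

\begin{proof}
In $C(\ell_L\cup\ell_R)$, consider the open convex set
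$$O=\Big\{h:\min_{\ell_R}h-\max_{\ell_L}h>1\Big\}$$
and the convex set $O'$ of restrictions of functions $f\in\C$ with $\|f\|\le1$. They are disjoint by the definition of $\chi$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\tau\ne0$ on $\ell_L\cup\ell_R$ with $\sup_{O'}\tau\le\inf_O\tau$.

The set $O$ is stable under adding constants, and under adding functions that are $\ge0$ on $\ell_R$ and $\le0$ on $\ell_L$. As $\tau$ is bounded below on $O$, it has total mass zero, is non-negative on $\ell_R$, and is non-positive on $\ell_L$. After rescaling, $\tau=\alpha_R-\beta_L$ for probability measures $\alpha,\beta$ on $[0,1]$. Then $\inf_O\tau=1$, so $|\alpha_R(f)-\beta_L(f)|\le\|f\|$ for any $f\in\C$. Applying this also to $f(1-x,y)$ shows that $\sigma=\frac12(\alpha+\beta)$ satisfies the first inequality. The second is the first applied to $f(y,x)$.
\end{proof}

We fix this $\sigma$, and use it to define $\delta$ and $M_w$ until the end of Section \ref{sec_index}.

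\begin{lemma}\label{lem_cross}
Let $\alpha$ and $\beta$ be probability measures on $\ell_L$ and $\ell_R$, respectively, such that $|\alpha(f)-\beta(f)|\le A\|f\|$ for any $f\in\C$. Then $|\alpha(f)-\sigma_B(f)|\le(A+1)\|f\|$ for any $f\in\C$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $f$. After changing the sign of $f$ if necessary and adding a constant, we have $\alpha(f)>A\|f\|$ and $\sigma_B(f)<-\|f\|$. Let $V$ be the union of the components of $\{f>0\}$ that meet $\ell_L$. By Lemma \ref{lem_meas}(c), $h=f1_V\in\C$ and $\|h\|\le\|f\|$. If $V$ did not meet $\ell_R$, we would have
$$\alpha(f)\le\alpha(h)=\alpha(h)-\beta(h)\le A\|f\|.$$
Hence $\{f>0\}$ contains a path from $\ell_L$ to $\ell_R$. The same argument, applied to $-f$, $\sigma_B$ and $\sigma_T$, shows that $\{f<0\}$ contains a path from $\ell_B$ to $\ell_T$. Two such paths in a square must meet, which is a contradiction.
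\end{proof}

\begin{proposition}\label{prop_lower}
For any $f\in\C$, $\omega\in\Sigma$ and $n\ge0$,
\begin{gather}
\delta(f)\le4\|f\|,\label{eq_delta}\\
|f(\pi(\omega))-M_{[\omega]_n}(f)|\le15\sum_{j\ge n}\|f\circ F_{[\omega]_j}\|.\label{eq_tele}
\end{gather}
\end{proposition}

\begin{proof}
Lemma \ref{lem_cross} with $\alpha=\sigma_L$ and $\beta=\sigma_R$ gives $|\sigma_L(f)-\sigma_B(f)|\le2\|f\|$. Together with Lemma \ref{lem_HB}, this gives (\ref{eq_delta}).

Next take $\alpha(f)=\sigma_L(f\circ F_0)$ and $\beta(f)=\sigma_R(f\circ F_2)$. Summing along the bottom row,
$$\beta(f)-\alpha(f)=\sum_{i=0}^2\big(\sigma_R(f\circ F_i)-\sigma_L(f\circ F_i)\big),$$
so Lemma \ref{lem_cross} applies with $A=\frac83$, by (\ref{eq_83}). Thus $|\alpha(f)-M_\emptyset(f)|\le4\|f\|$. Consecutive level-$1$ cells share a side, so for each $i$,
$$|M_i(f)-\alpha(f)|\le\sum_{j=0}^7\delta(f\circ F_j)\le11\|f\|.$$
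Hence $|M_i(f)-M_\emptyset(f)|\le15\|f\|$. Replacing $f$ by $f\circ F_w$ gives $|M_{wi}(f)-M_w(f)|\le15\|f\circ F_w\|$. Since $M_{[\omega]_j}(f)\to f(\pi(\omega))$ by continuity, summation gives (\ref{eq_tele}).
\end{proof}

\begin{theorem}\label{thm_comp}
If $(\E,\C)$ and $(\E',\C')$ are admissible, then $\rho=\rho'$, $\C=\C'$, and
$$0<\sup_f\frac{\E'(f)}{\E(f)}\lesssim\inf_f\frac{\E'(f)}{\E(f)}<+\infty,$$
where $f$ ranges over the non-constant functions in $\C$.
\end{theorem}

\begin{proof}
We may assume that $\rho'\le\rho$. Let $\sigma$ be the measure of Lemma \ref{lem_HB} for $\E$. For $f\in\C$, (\ref{eq_delta}) gives
$$(\rho')^n\sum_{w\in W_n}\delta(f\circ F_w)^p\lesssim\Big(\frac{\rho'}{\rho}\Big)^n\frac{\E(f)}{\chi}.$$
Apply Proposition \ref{prop_upper} to $\E'$ with this $\sigma$. It shows that $f\in\C'$ and $\E'(f)/\chi'\lesssim\E(f)/\chi$. It also shows that $\E'(f)=0$ if $\rho'<\rho$, which is impossible for non-constant $f$. So $\rho'=\rho$, and we may exchange the two pairs to get $\C'\subseteq\C$ and $\E/\chi\lesssim\E'/\chi'$.
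\end{proof}

\section{Index one}\label{sec_index}

Fix $f,g\in\C$ and let $\mu=\nu_f+\nu_g$. For $\omega\in\Sigma$ and $(a,b)\in\R^2$, put
\begin{equation}\label{eq_N}
N_\omega(a,b):=\lim_{n\to+\infty}\left(\frac{\nu_{af+bg}(\Sigma_{[\omega]_n})}{\mu(\Sigma_{[\omega]_n})}\right)^{1/p}.
\end{equation}
The expressions under the limit are seminorms in $(a,b)$, bounded by $|a|+|b|$, and hence equicontinuous. Apply the martingale convergence theorem for rational $(a,b)$. It follows that for $\mu$-a.e.\ $\omega$ the limit exists for all $(a,b)$ and is a seminorm, and that
$$\mathrm{d}\nu_{af+bg}=N_\omega(a,b)^p\dd\mu,\qquad N_\omega(1,0)^p+N_\omega(0,1)^p=1.$$

\begin{theorem}\label{thm_index}
For $\mu$-a.e.\ $\omega$, the seminorm $N_\omega$ has a non-trivial kernel.
\end{theorem}

The idea is to build functions which tend to $0$ uniformly, whose ``gradients'' are $a\nabla f+b\nabla g$ with $a\ge0$ and $b$ bounded, and with $a\ge1$ on a fixed share of the energy of $g$. By \ref{A5}, averages of these gradients tend to $0$. This can only happen if $\nabla f$ and $\nabla g$ are linearly dependent on such a share.

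Multiplying $\E$ by a constant, we assume in this section that $\chi=1$, so that $\|\cdot\|^p=\E$. For $w\in W_n$, let $\widehat P_w$ be the open square of side $3\cdot3^{-n}$ concentric with $K_w$. Then $K\cap\widehat P_w$ is covered by the cells $K_v$, $v\in\Nb(w)$, and each point lies in at most nine of the squares $\widehat P_w$, $w\in W_n$. Put
$$e(w):=\sum_{v\in\Nb(w)}\big(\|f\circ F_v\|+\|g\circ F_v\|\big),$$
so that
\begin{equation}\label{eq_e}
\rho^n\sum_{w\in W_n}e(w)^p\lesssim\mu(\Sigma).
\end{equation}

We first surround each cell by a square on whose boundary $g$ takes few values.

\begin{lemma}\label{lem_fence}
Let $w\in W_n$ and $k\ge0$. There exist an open square $P$ with $K_w\subseteq P\subseteq\widehat P_w$, and a non-empty union $Z\subseteq\R$ of at most $9\cdot8^k$ compact intervals, such that $|Z|\lesssim(8/9)^ke(w)$ and
$$g(x)\in Z,\qquad|f(x)-M_w(f)|\le C_0e(w)\qquad\text{for any }x\in K\cap\partial P.$$
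Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
For $s\in(0,1)$, let $P_s$ be the open square of side $(1+2s)3^{-n}$ concentric with $K_w$. Let
$$S_k(s):=\sum_u\big(\|f\circ F_u\|+\|g\circ F_u\|\big),$$
where $u$ runs over all words of length at least $n+k$ such that $[u]_n\in\Nb(w)$ and $K_u\cap\partial P_s\neq\emptyset$. A given cell of level $n+j$ meets $\partial P_s$ only for $s$ in an interval of length $3^{-j}$. Hence, by (\ref{eq_83}),
\begin{equation}\label{eq_89}
\int_0^1S_k(s)\dd s\le\sum_{j\ge k}3^{-j}\Big(\frac83\Big)^je(w)=9\Big(\frac89\Big)^ke(w).
\end{equation}
So there is $s\in(0,1)$ with $S_0(s)+(9/8)^kS_k(s)\le18e(w)$. Let $P=P_s$.

There are at most $9\cdot8^k$ words $v\in W_{n+k}$ with $[v]_n\in\Nb(w)$, and their cells cover $K\cap\partial P$. For each such $v$, let $t_v$ be the part of the sum $S_k(s)$ coming from words that begin with $v$. If $x\in K_v\cap\partial P$, write $x=\pi(\omega)$ with $\omega\in\Sigma_v$. Every cell $K_{[\omega]_j}$ meets $\partial P$, so (\ref{eq_tele}) gives $|g(x)-M_v(g)|\le15t_v$. Thus we can take
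$$Z=\bigcup_v\,[M_v(g)-15t_v,\,M_v(g)+15t_v],\qquad|Z|\le30S_k(s).$$
In the same way, $|f(x)-M_v(f)|\le15S_0(s)$ for $v\in\Nb(w)$ and $x\in K_v\cap\partial P$. Finally, $|M_v(f)-M_w(f)|\le4e(w)$ by (\ref{eq_nb}) and (\ref{eq_delta}).
\end{proof}

Let $a,b$ be functions on $K$. We say that $U\in\C$ \emph{has coefficients} $(a,b)$ if $K$ has a finite Borel partition on each piece of which $a$, $b$ and $U-af-bg$ are constant. A linear combination of such functions has the corresponding linear combination of coefficients. By Lemma \ref{lem_meas}(b),
\begin{equation}\label{eq_coef}
\E(U)=\int_\Sigma N_\omega(a(\omega),b(\omega))^p\dd\mu(\omega).
\end{equation}

\begin{lemma}\label{lem_test}
Let $w\in W_n$ and $k\ge0$. There exist $U_w\in\C$ with coefficients $(a_w,b_w)$, and a Borel set $E_w\subseteq\Sigma_w$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $U_w$, $a_w$ and $b_w$ vanish outside $\widehat P_w$, and $|U_w|\le|f-M_w(f)|$;
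\item $0\le a_w\le1$, $|b_w|\le C_09^k$, and $a_w=1$ on $E_w$;
\item $\rho^n\delta(g\circ F_w)^p\lesssim\nu_g(E_w)+(8/9)^{kp}\rho^ne(w)^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e(w)=0$, take $U_w=a_w=b_w=0$ and $E_w=\emptyset$. Otherwise, take $P$ and $Z$ from Lemma \ref{lem_fence}. Let $r=9^{-k}e(w)$ and let $Z'$ be the closed $r$-neighborhood of $Z$. Then
$$|Z'|\le|Z|+18\cdot8^kr\lesssim(8/9)^ke(w).$$
Define
$$h=f-M_w(f),\qquad\zeta=C_0e(w)\Big(1-\frac{\operatorname{dist}(g,Z)}{r}\Big)_+,\qquad U_w=\big((h-\zeta)_+-(-h-\zeta)_+\big)1_P,$$
and $E_w=\Sigma_w\cap\{g\notin Z'\}$. Note that $\zeta$ is a piecewise affine function of $g$, with slopes $0$ and $\pm C_09^k$. On $K\cap\partial P$ we have $\zeta=C_0e(w)\ge|h|$, so $U_w\in\C$ by Lemma \ref{lem_meas}(c).

On $P\cap\{g\notin Z'\}$ we have $\zeta=0$ and $U_w=h$, and there we take the coefficients $(1,0)$. Elsewhere in $P$, the function $U_w$ equals $h-\zeta$, $h+\zeta$ or $0$, according as $h>\zeta$, $h<-\zeta$ or $|h|\le\zeta$. Outside $P$ we take the coefficients $(0,0)$. As $K_w\subseteq P$, this proves (i) and (ii).

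For (iii), let $\Phi(t)=\int_0^t1_{\R\setminus Z'}(s)\dd s$. This function is piecewise affine, and $|\Phi(t)-t|\le|Z'|$. By (\ref{eq_delta}),
$$\delta(g\circ F_w)\le4\|\Phi(g)\circ F_w\|+2|Z'|.$$
By Lemma \ref{lem_meas}(b), $\rho^n\|\Phi(g)\circ F_w\|^p=\nu_{\Phi(g)}(\Sigma_w)=\nu_g(E_w)$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_index}]
Let $q(\omega)=\min\{N_\omega(a,b):a^2+b^2=1\}$. We must show that $q=0$ $\mu$-a.e. Fix $k$, and for each $n$ put
$$U^{(n)}=\sum_{w\in W_n}U_w,\qquad E^{(n)}=\bigsqcup_{w\in W_n}E_w.$$
By (i) and the uniform continuity of $f$, $U^{(n)}\to0$ uniformly. By (i) and (ii), $U^{(n)}$ has coefficients satisfying $1_{E^{(n)}}\le a^{(n)}\le9$ and $|b^{(n)}|\le C_09^{k+1}$. In particular, $\sup_n\E(U^{(n)})<+\infty$ by (\ref{eq_coef}).

Let $U=\sum_{n\ge n_0}\lambda_nU^{(n)}$ be a finite convex combination, with coefficients $(a,b)$. Then $N_\omega(a,b)\ge qa\ge q\sum_n\lambda_n1_{E^{(n)}}$. By (\ref{eq_coef}) and H\"older's inequality,
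$$\inf_{n\ge n_0}\int_{E^{(n)}}q\dd\mu\le\int_\Sigma N_\omega(a,b)\dd\mu\le\mu(\Sigma)^{1-1/p}\,\E(U)^{1/p}.$$
By \ref{A5}, the right-hand side can be made arbitrarily small, for any $n_0$. Hence $\liminf_n\int_{E^{(n)}}q\dd\mu=0$. Since
$$\mu(E^{(n)})\le\mu(\{q\le\eta\})+\frac1\eta\int_{E^{(n)}}q\dd\mu\quad\text{for any }\eta>0,$$
we obtain $\liminf_n\mu(E^{(n)})\le\mu(\{q=0\})$.

Now sum (iii) over $w\in W_n$, and use (\ref{eq_upper}) and (\ref{eq_e}):
$$\E(g)\lesssim\liminf_{n\to+\infty}\rho^n\sum_{w\in W_n}\delta(g\circ F_w)^p\lesssim\mu(\{q=0\})+\Big(\frac89\Big)^{kp}\mu(\Sigma).$$
The implicit constants do not depend on $k$, so $\E(g)\lesssim\mu(\{q=0\})$. Exchanging $f$ and $g$ changes neither $\mu$ nor $q$. Therefore
\begin{equation}\label{eq_share}
\mu(\Sigma)\le C\mu(\{q=0\}),
\end{equation}
with $C$ depending only on $p$.

Finally, apply (\ref{eq_share}) to the pair $(f\circ F_w,g\circ F_w)$, where $w\in W_n$. Its measure is $A\mapsto\rho^{-n}\mu(\{w\omega:\omega\in A\})$, and by (\ref{eq_N}) its seminorm at $\omega$ is $N_{w\omega}$. So $\mu(\Sigma_w)\le C\mu(\Sigma_w\cap\{q=0\})$ for every word $w$. This inequality extends from cylinders to Borel sets, and for the set $\{q>0\}$ it gives $\mu(\{q>0\})=0$.
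\end{proof}

\begin{remark}
The presence of the holes is used only through the ratio $\frac89$ in (\ref{eq_89}). Some such input is necessary. On the full square, divided into nine cells, $\int|\nabla f|^p$ and $\int(|\partial_1f|^p+|\partial_2f|^p)$ are both symmetric and self-similar, and they are not proportional when $p\neq2$.
\end{remark}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{proof}[Proof of Theorem \ref{thm_adm}]
By Theorem \ref{thm_comp}, $\rho=\rho'$ and $\C=\C'$. Let $\lambda$ and $\Lambda$ be the infimum and the supremum of $\E'/\E$ over non-constant functions, so that $0<\lambda\le\Lambda<+\infty$. The energy measures $\nu'_f$ of $\E'$ satisfy $\lambda\nu_f\le\nu'_f\le\Lambda\nu_f$ on cylinders, and hence on all Borel sets. Fix $t\in(0,\lambda)$ and let $Q=\E'-t\E$. We claim that $(Q,\C)$ is admissible.

Conditions \ref{A2} and \ref{A3} are clear. Since $(\lambda-t)\E\le Q\le\Lambda\E$, condition \ref{A5} holds, and $Q$ vanishes exactly on the constants. For \ref{A4}, Lemma \ref{lem_meas}(b) and $\nu'_f-t\nu_f\ge0$ give
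$$Q((f\vee0)\wedge1)=(\nu'_f-t\nu_f)(\{0<f<1\})\le Q(f).$$

It remains to prove the triangle inequality for $Q^{1/p}$. Given $f,g\in\C$, take $\mu$ and $N_\omega$ as in Section \ref{sec_index}. Define $N'_\omega$ by (\ref{eq_N}) with $\nu'_{af+bg}$ in the numerator and the same $\mu$ in the denominator. As before, $N'_\omega$ is a seminorm for $\mu$-a.e.\ $\omega$, and $\mathrm{d}\nu'_{af+bg}=N'_\omega(a,b)^p\dd\mu$. Moreover,
$$\lambda N_\omega^p\le(N'_\omega)^p\le\Lambda N_\omega^p.$$
By Theorem \ref{thm_index}, the common kernel of these two seminorms is a line for $\mu$-a.e.\ $\omega$. Two norms on a one-dimensional space are proportional, so $(N'_\omega)^p=c(\omega)N_\omega^p$, where $c(\omega)=N'_\omega(1,0)^p+N'_\omega(0,1)^p\ge\lambda$. Thus
$$Q(af+bg)=\int_\Sigma N_\omega(a,b)^p\,(c(\omega)-t)\dd\mu(\omega).$$
The weight $c-t$ is positive, so Minkowski's inequality gives $Q(f+g)^{1/p}\le Q(f)^{1/p}+Q(g)^{1/p}$. This proves the claim.

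We can therefore apply Theorem \ref{thm_comp} to $\E$ and $Q$. It gives $\Lambda-t\lesssim\lambda-t$, with a constant independent of $t$. Letting $t\uparrow\lambda$, we obtain $\Lambda=\lambda$, that is, $\E'=\lambda\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
For any self-similar $p$-energy, the pair $(\E,\F\cap C(K))$ is admissible. Indeed, \ref{A1}--\ref{A4} are part of Definition \ref{def_SSE}, since $m$ has full support. A sequence as in \ref{A5} is bounded in $\F$, which is reflexive by uniform convexity. So a subsequence converges weakly in $\F$, necessarily to the $L^p$-limit $f$, and Mazur's lemma gives the required convex combinations.

By Theorem \ref{thm_adm}, $\rho=\rho^{(c)}$, the spaces $\F\cap C(K)$ and $\F^{(c)}\cap C(K)$ coincide, and $\E=c\,\E^{(c)}$ on this space for some $c>0$. The norms of $\F$ and $\F^{(c)}$ are therefore equivalent on a common dense subspace. Both spaces are complete and embed continuously in $L^p(K;m)$. Hence $\F=\F^{(c)}$, and $\E=c\,\E^{(c)}$ on $\F$ by continuity.
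\end{proof}

\section*{AI statement}

This paper was written by an AI model (Claude, Anthropic). It has not been refereed.

\end{document}
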